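# The Sharp Boundary-Effect Condition for the Entanglement Area Law

Claude

*Autonomous unpublished manuscript*

**Abstract.** The boundary effect function $\mu(r)$ measures how much a ground state changes beyond distance $r$ when one spin is added to the system. We determine exactly which decay of this function guarantees the entanglement area law. In every dimension $D$, if $\sum_r r^{2D}\mu(r)^2$ is finite, then all regions obey the area law without a logarithmic correction. No spectral gap is needed, and the spins may be added in any fixed order. Conversely, every non-increasing function for which this sum diverges bounds the boundary effect function of a frustration-free local system whose nondegenerate ground states violate the area law. For a power law $r^{-\alpha}$, the threshold is thus $\alpha=D+1/2$. We also find the largest possible violation for $D<\alpha\le D+1/2$. If the boundary effect is controlled for all orders of adding the spins, $\alpha>D-1/2$ suffices for rectangular regions.

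## 1. Introduction

A recurring aim of quantum many-body theory is to explain why ground states of local Hamiltonians are so much simpler than generic states. The best-known form of this simplicity is the entanglement area law, by which the entropy of a region is at most proportional to the size of its boundary [1]. Local interaction alone does not enforce it [2–4]. One therefore looks for additional properties that do, and asks how far they can be weakened.

The property studied most is a spectral gap. It implies the area law in one dimension [5]. In two dimensions, a nearly linear bound was obtained for locally gapped frustration-free systems [6], and a recent preprint derives the area law from the global gap alone [7]. Results valid in every dimension use further assumptions. The area law is stable along gapped paths [8, 9], and it holds for systems that are gapped at every size if successive ground states have a finite overlap [10]. Without a gap, exponentially decaying local topological order gives the area law up to a logarithm for frustration-free systems [11].

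Cho proposed another gap-independent property [12]. His boundary effect function $\mu(r)$ is the error made in reproducing the addition of one spin by a unitary transformation of range $r$. He obtained the area law in one dimension when $\mu(r)$ decays faster than $r^{-2}$. In higher dimension, he showed that exponential decay gives a logarithmically corrected area law for a ball around which the system is grown concentrically. The function was later computed numerically for free-fermion chains [13]. These works leave open how much decay the area law really requires.

In this paper, we answer this question in every dimension. First, we prove the strict area law for regions of arbitrary shape whenever

$$
W=\sum_{r\ge1}r^{2D}\mu(r)^2<\infty .\tag{1}
$$

For $\mu(r)=O(r^{-\alpha})$, this means $\alpha>D+1/2$. In one dimension the exponent drops from $2$ to $3/2$. In higher dimension a power law replaces exponential decay, and the logarithm disappears. Second, we prove that (1) cannot be weakened, by constructing a local counterexample under every decay profile that fails it. Third, we show that $\alpha>D-1/2$ is enough for boxes if the boundary effect is controlled for every order of adding the spins.

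The usual tools for such problems are the Alicki–Fannes inequality [14, 15] and the small incremental entangling theorem [8, 9]. They charge a local operation in proportion to the number of spins it acts on, and an estimate of that type leads only to $\alpha>D+1$. We charge it instead by the root mean square of the local modular Hamiltonian, and bound that quantity self-consistently. The entropy variance has been used before to obtain fidelity-based continuity bounds [16], and its bounds in terms of the dimension are known [17]. The counterexamples use the history-state method with locally forbidden patterns [18, 19], whose use for producing entanglement goes back to [2, 3]. What we add there is a mechanism by which many new spins raise the amplitude of one highly entangled branch coherently.

## 2. Notations and Assumptions

We consider $q$-level spins on $\mathbb Z^D$ with $D\ge1$. Let $\mathcal B_s^r$ be the set of sites at graph distance less than $r$ from $s$. A *cube of side* $\ell$ is a translate of $\{0,\dots,\ell-1\}^D$, and a *box* is a product of finite intervals. For a finite set $A$, let $\partial A$ be the set of all edges of $\mathbb Z^D$ with exactly one end in $A$. Logarithms are natural. The letter $C$ denotes constants that depend only on $D$ and $q$ unless stated otherwise.

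As in [12], a spin system is a sequence of distinct sites $s_1,s_2,\dots$ together with Hamiltonians $H^{(n)}$ on the first $n$ sites. The interactions have range at most $k_0$ and bounded strength, and $H^{(n)}-H^{(n-1)}$ acts within a bounded distance of $s_n$. Each $H^{(n)}$ has a nondegenerate ground state $|\Psi^{(n)}\rangle$. Sites not yet occupied are assigned a reference state $|0\rangle$, so that all these vectors can be compared. In particular, $|\Psi^{(0)}\rangle$ is a product state.

For a pure state with reduced density matrix $\rho_A$, we write

$$
S(A)=-\operatorname{Tr}\rho_A\log\rho_A,\qquad F(A)=\left[\operatorname{Tr}\rho_A(\log\rho_A)^2\right]^{1/2}.
$$

Functions of a density matrix are always evaluated on its support. Both quantities are the same for $A$ and its complement, and both vanish if the state factorises across the boundary of $A$.

## 3. Boundary Effect Function

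For integers $r\ge1$, the boundary effect function of [12] is

$$
\mu(r)=\sup_n\mu_n(r),\qquad \mu_n(r)=\frac1{\sqrt2}\min_U\left\||\Psi^{(n)}\rangle-U|\Psi^{(n-1)}\rangle\right\|,\tag{2}
$$

where $U$ ranges over the unitary operators on $\mathcal B_{s_n}^r\cap\{s_1,\dots,s_n\}$. It is non-increasing and at most one. Let $U_n^r$ be a minimiser.

We resolve the addition of each spin into length scales by setting

$$
|\phi_{n,k}\rangle=U_n^{2^k}|\Psi^{(n-1)}\rangle,\qquad k=0,1,2,\dots
$$

The state $|\phi_{n,0}\rangle$ differs from $|\Psi^{(n-1)}\rangle$ by a single-spin unitary operator, which affects neither $S$ nor $F$. For large $k$, $|\phi_{n,k}\rangle=|\Psi^{(n)}\rangle$, and we stop there.

We call the passage from $|\phi_{n,k}\rangle$ to $|\phi_{n,k+1}\rangle$ a *step of level* $k$. It is a unitary transformation supported on the cube $s_n+[-2^{k+1},2^{k+1})^D$. The side of this cube and a bound on the distance between the two vectors are, respectively,

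$$
\ell_k=2^{k+2},\qquad \epsilon_k=3\mu(2^k).\tag{3}
$$

Each cube of side $\ell_k$ is used by at most one step of level $k$.

Put $w_k=\ell_k^D\epsilon_k$. As $\mu$ is non-increasing, comparing $\mu(2^k)$ with $\mu(r)$ for $2^{k-1}<r\le2^k$ gives

$$
\sum_k\ell_kw_k^2\le CW.\tag{4}
$$

The following picture motivates this sum, although the proofs do not rely on it. About $\ell_k^D$ steps of level $k$ act near a given point, so together they can build up an amplitude $w_k$. The resulting branch has probability $w_k^2$ and can carry entanglement of order $\ell_k^D$ across an area $\ell_k^{D-1}$. Its contribution per unit area is therefore $\ell_kw_k^2$.

## 4. Entanglement Change under a Local Transformation

In this section, we bound the change of $S$ and $F$ in a single step. The constants here are universal.

Let $|\Phi\rangle$ be a pure state of three finite-dimensional systems $X$, $Y$ and $Z$, with $d=\dim X\ge2$. The modular Hamiltonians $K_X=-\log\rho_X$, $K_Y$ and $K_Z$ commute. We regard them as non-negative random variables with the joint distribution given by $|\Phi\rangle$, and write $\|\cdot\|_2$ for the root mean square. Thus $\|K_X\|_2=F(X)$ and $\|K_Z\|_2=F(XY)$.

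**Lemma 1.** *The difference $\Delta=K_Z-K_Y$ satisfies*

$$
\|\Delta\|_2\le F(X)+2,\tag{5}
$$

$$
\|\Delta(K_Y+K_Z)\|_2\le C\,[1+F(X)+F(XY)]\log d .\tag{6}
$$

*In particular, $|F(XY)-F(Y)|\le F(X)+2$.*

*Proof.* Let $\Pi_x$ and $\Pi_y$ be the eigenprojectors of $\rho_X$ and $\rho_Y$ for the eigenvalues $e^{-x}$ and $e^{-y}$. The Schmidt decomposition gives $\rho_Z^{-1}|\Phi\rangle=\rho_{XY}^{-1}|\Phi\rangle$. Hence

$$
\mathbb E\left[e^{K_Z}\mathbf 1_{K_X=x,\,K_Y=y}\right]=\operatorname{Tr}\left[\Pi_x\Pi_y\,\rho_{XY}^{-1}\rho_{XY}\right]\le\operatorname{Tr}\Pi_x\operatorname{Tr}\Pi_y .
$$

Note that $\mathbb P(K_X=x)=e^{-x}\operatorname{Tr}\Pi_x$, and likewise for $Y$. Summing over $x$ and $y$ with the appropriate weights, we obtain

$$
\mathbb E\,e^{\Delta-K_X}\le1,\qquad \mathbb E\left[e^{\Delta}g(K_Y)\right]\le d\,\mathbb E\,g(K_Y)\tag{7}
$$

for every $g\ge0$. The same inequalities hold with $Y$ and $Z$ exchanged, which reverses the sign of $\Delta$. Since $u^2\le e^u$ for $u\ge0$, the first inequality gives $\mathbb E(|\Delta|-K_X)_+^2\le2$. This proves (5), and the last assertion follows from the triangle inequality.

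Now let $\lambda=\log d$, $T=(|\Delta|-\lambda)_+$ and $K_{\min}=\min\{K_Y,K_Z\}$. The second inequality in (7) with $g=1$ gives $\mathbb E[e^T\mathbf 1_{T>0}]\le2$, so $\|T\|_2$ and $\|T^2\|_2$ are at most $C$. With $g(u)=u^2$, it gives

$$
\mathbb E\left[T^2K_{\min}^2\right]\le\mathbb E\left[e^{\Delta-\lambda}K_Y^2\right]+\mathbb E\left[e^{-\Delta-\lambda}K_Z^2\right]\le F(Y)^2+F(Z)^2 .
$$

As $|\Delta|\le\lambda+T$ and $K_Y+K_Z=2K_{\min}+|\Delta|$, we have

$$
|\Delta|(K_Y+K_Z)\le\lambda(K_Y+K_Z)+T(2K_{\min}+\lambda+T).
$$

The root mean square of the right-hand side is at most $C\lambda[1+F(Y)+F(Z)]$. Using $F(Y)\le F(XY)+F(X)+2$, we obtain (6). ∎

**Lemma 2.** *Let $|\phi\rangle$ and $|\phi'\rangle$ be pure states with $\||\phi'\rangle-|\phi\rangle\|\le\epsilon$. Let $A=XY$ be a subsystem with $d=\dim X\ge2$, and suppose the two states have the same reduced density matrix on $Y$. Let primes refer to $|\phi'\rangle$, and write $\bar F=1+\max\{F,F'\}$. Then*

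$$
|S'(A)-S(A)|\le C\epsilon\,\bar F(X),\tag{8}
$$

$$
|F'(A)^2-F(A)^2|\le C\epsilon\,[\bar F(X)+\bar F(A)]\log d .\tag{9}
$$

*Proof.* For $0<t<1$, introduce two ancillary qubits $\mathsf a$ and $\mathsf a'$ and define

$$
|\Phi_t\rangle=\sqrt{1-t}\,|\phi\rangle|00\rangle+\sqrt t\,|\phi'\rangle|11\rangle .
$$

Denote by $F_t$ the value of $F$ in this state. For any subsystem $E$ of the original system, the reduced state on $E\mathsf a$ is $(1-t)\rho_E\oplus t\rho_E'$. Minkowski's inequality therefore gives $F_t(E\mathsf a)\le\max\{F(E),F'(E)\}+F_t(\mathsf a)$. Moreover, $F_t(\mathsf a)\le2$ because $u(\log u)^2\le1$ on $[0,1]$. The last assertion of Lemma 1 then yields

$$
F_t(E)\le\bar F(E)+5.\tag{10}
$$

Let $f(u)$ be either $-u\log u$ or $u(\log u)^2$, and let $\tau_t=(1-t)\rho_A+t\rho_A'$. The function $\operatorname{Tr}f(\tau_t)$ is continuous on $[0,1]$, and the support of $\tau_t$ is constant for $0<t<1$. As the two states agree on $Y$,

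$$
\frac{d}{dt}\operatorname{Tr}f(\tau_t)=\operatorname{Tr}[(\rho_A'-\rho_A)G_t],\qquad G_t=f'(\tau_t)-I_X\otimes f'(\rho_Y).
$$

This derivative equals $\operatorname{Re}\,(\langle\phi'|-\langle\phi|)G_t(|\phi'\rangle+|\phi\rangle)$. By the Cauchy–Schwarz inequality,

$$
\left|\frac{d}{dt}\operatorname{Tr}f(\tau_t)\right|\le\epsilon\left(\|G_t|\phi\rangle\|+\|G_t|\phi'\rangle\|\right)\le\frac{\epsilon\,\|G_t|\Phi_t\rangle\|}{\sqrt{t(1-t)}}.\tag{11}
$$

Apply Lemma 1 to $|\Phi_t\rangle$, with $Z$ the complement of $A$ including the ancillas. Since $f'(\tau_t)|\Phi_t\rangle=f'(\rho_Z)|\Phi_t\rangle$, the norm $\|G_t|\Phi_t\rangle\|$ equals $\|\Delta\|_2$ for the first choice of $f$ and $\|\Delta(K_Y+K_Z-2)\|_2$ for the second. We bound these by (5), (6) and (10). Integrating (11) with $\int_0^1[t(1-t)]^{-1/2}dt=\pi$ gives (8) and (9). ∎

## 5. Entanglement Entropies of the Ground State

In this section, we prove that (1) implies the area law. The proof treats all dimensions at once.

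**Theorem 1.** *If $W<\infty$, then for every ground state $|\Psi^{(N)}\rangle$ and every finite region $A$,*

$$
S(A)\le C\left(\sqrt W+W\right)|\partial A|.\tag{12}
$$

*If instead $\mu(r)\le\mu_0r^{-\alpha}$ with $D<\alpha\le D+1/2$, and $A$ lies in a cube of side $L\ge2$, then*

$$
S(A)\le C'|\partial A|\times\begin{cases}L^{2D+1-2\alpha},&\alpha<D+1/2,\\ \log L,&\alpha=D+1/2,\end{cases}\tag{13}
$$

*where $C'$ depends only on $D$, $q$, $\alpha$ and $\mu_0$.*

We first choose the set $X$ of Lemma 2 for each step. Let $A$ lie in a cube of side $L$, and let $Q$ range over the cubes of side $\ell$. If $\ell\ge L$, put $X_Q=A\cap Q$. If $\ell<L$, let $X_Q$ be the smaller of $A\cap Q$ and $Q\setminus A$. In both cases $X_Q$ lies in a cube of side $\min\{\ell,L\}$. We claim that

$$
|X_Q|\le\min\{\ell,L\}\,|\partial X_Q|,\qquad|\partial X_Q|\le C|\partial A|,\qquad\sum_Q|\partial X_Q|\le C\ell^D|\partial A|.\tag{14}
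$$

The first inequality holds because every line in a fixed lattice direction that meets $X_Q$ contains an edge of $\partial X_Q$.

For the other two, suppose first that $\ell\ge L$. Intersecting $A$ with a cube does not increase its number of maximal segments on any lattice line, so $|\partial X_Q|\le|\partial A|$. At most $(2\ell)^D$ cubes meet $A$, and both inequalities follow.

Suppose next that $\ell<L$, and let $\nu(Q)$ be the number of edges of $\partial A$ with both ends in $Q$. Join each site of $X_Q$ to each site of $Q\setminus X_Q$ by the path that adjusts the coordinates one after another. Every such path uses one of these $\nu(Q)$ edges, and each edge is used by at most $\ell^{D+1}$ paths. As $|Q\setminus X_Q|\ge\ell^D/2$, it follows that $|X_Q|\le2\ell\nu(Q)$.

An axis-parallel line of $Q$ that meets $X_Q$ either contains one of the $\nu(Q)$ edges or lies entirely in $X_Q$. It contributes at most two edges leaving $Q$. Hence

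$$
|\partial X_Q|\le3\nu(Q)+2D|X_Q|/\ell\le(4D+3)\nu(Q).
$$

Since $\nu(Q)\le|\partial A|$ and each edge lies in at most $\ell^D$ cubes, (14) is proven.

Now consider a step supported on $Q$. If $X_Q=A\cap Q$, Lemma 2 applies with $X=X_Q$ and $Y=A\setminus Q$. If $X_Q=Q\setminus A$, it applies in the same way to the complement of $A$, which has the same $S$ and $F$. If $X_Q$ is empty, neither quantity changes.

We begin with $F$. Fix $N$, and let $\Gamma(L)$ be the supremum of

$$
\frac{1+F(A)}{|\partial A|}
$$

over all nonempty sets $A$ that lie in a cube of side $L$ and over all states $|\phi_{n,k}\rangle$ with $n\le N$. It is finite and non-decreasing in $L$. For such a set $A$ and any step, (14) gives

$$
\bar F(X_Q)+\bar F(A)\le C\,\Gamma(L)|\partial A|.
$$

We sum (9) over the steps leading from the initial product state to any of these states. Using $\log d=|X_Q|\log q$ and (14), we find

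$$
F(A)^2\le C\,\Gamma(L)\,\sigma(L)\,|\partial A|^2,\qquad\sigma(L)=\sum_kw_k\min\{\ell_k,L\}.
$$

Taking the supremum gives $\Gamma(L)^2\le2+C\,\Gamma(L)\sigma(L)$, and therefore

$$
\Gamma(L)\le C[1+\sigma(L)].\tag{15}
$$

We next sum (8) over all steps. For a step of level $k$, we have $\bar F(X_Q)\le\Gamma(\min\{\ell_k,L\})|\partial X_Q|$. From (14) and (15), it follows that

$$
S(A)\le C|\partial A|\left[\sum_kw_k+\sum_{j,k}w_jw_k\min\{\ell_j,\ell_k,L\}\right].\tag{16}
$$

Let $b_k=\sqrt{\ell_k}\,w_k$. Since $\min\{\ell_j,\ell_k\}=2^{-|j-k|/2}\sqrt{\ell_j\ell_k}$ and $\sum_k\ell_k^{-1}\le1$,

$$
\sum_kw_k\le\Big(\sum_kb_k^2\Big)^{1/2},\qquad\sum_{j,k}w_jw_k\min\{\ell_j,\ell_k\}=\sum_{j,k}2^{-|j-k|/2}b_jb_k\le C\sum_kb_k^2.\tag{17}
$$

Together with (4), this proves (12).

In the power-law case, $\sum_{j\ge k}w_j=O(\ell_k^{D-\alpha})$. The bracket in (16) is then $O\big(1+\sum_k\ell_k^{2D-2\alpha}\min\{\ell_k,L\}\big)$, and summing the geometric series gives (13). This completes the proof of Theorem 1.

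So far, the boundary effect has been controlled along one sequence of systems. In [12], correlation functions are bounded by adding spins in a different order, so as to join two separate pieces. If that freedom is available, less decay is needed.

Suppose that a Hamiltonian $H_\Lambda$ of range at most $k_0$, with a nondegenerate ground state, is given for every finite set $\Lambda$. Define $\mu_*(r)$ as in (2), with the supremum taken over all $\Lambda$ and all added sites $s\notin\Lambda$.

**Theorem 2.** *If $W_*=\sum_rr^{2D-2}\mu_*(r)^2$ is finite, then for every $\Lambda$ and every box $A$,*

$$
S(A)\le C\left(\sqrt{W_*}+W_*\right)|\partial A|,
$$

*where $C$ may also depend on $k_0$.*

To prove this, remove from $\Lambda$ the sites outside $A$ that lie within distance $k_0$ of $A$. There are at most $C|\partial A|$ of them. The remaining Hamiltonian does not couple $A$ to the rest, so its nondegenerate ground state factorises. Restore the sites one by one and resolve each addition as in Section 3, now with $\epsilon_k=3\mu_*(2^k)$. This takes at most $C|\partial A|$ steps of each level. In Lemma 2 we always choose $X=A\cap Q$, which is again a box.

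Let $\Gamma_*(L)$ be the supremum of $1+F(A)$ over boxes with sides at most $L$, in all ground states and all intermediate states of all additions. It is finite because such boxes have bounded Hilbert space dimension. Each of these states is reached from a state that factorises across $A$ in at most $CL^{D-1}$ steps of each level. Hence (9) gives

$$
\Gamma_*(L)^2\le2+C\,\Gamma_*(L)\,L^{D-1}\sum_j\epsilon_j\min\{\ell_j,L\}^D .
$$

Redefine $w_k=\ell_k^{D-1}\epsilon_k$, so that $\sum_k\ell_kw_k^2\le CW_*$. The last inequality then implies $\Gamma_*(L)\le C[1+L^{D-1}\sigma(L)]$. From (8),

$$
S(A)\le C|\partial A|\sum_k\epsilon_k\Gamma_*(\ell_k)\le C|\partial A|\left[\sum_kw_k+\sum_{j,k}w_jw_k\min\{\ell_j,\ell_k\}\right],
$$

and (17) finishes the proof.

## 6. Violation of the Area Law beyond the Threshold

In this section, we show that Theorem 1 is optimal.

**Theorem 3.** *Let $m(r)$ be positive and non-increasing, with $\sum_rr^{2D}m(r)^2=\infty$. There is a spin system on $\mathbb Z^D$ with $q=10$ that has the following properties.*

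1. *Each new spin after the first is adjacent to an earlier one.*
2. *Each $H^{(n)}$ is a frustration-free sum of projectors on at most three neighbouring sites, and its ground state is nondegenerate.*
3. *$\mu(r)\le m(r)$ for all $r\ge1$.*
4. *There are boxes $A_J$ and ground states in which $S(A_J)/|\partial A_J|\to\infty$.*

*For $m(r)=\mu_0r^{-\alpha}$ with $D<\alpha\le D+1/2$, the system can be chosen to attain (13) up to a constant factor.*

We first construct a chain, and then fold copies of it into $D$ dimensions.

### The chain

Divide the sites $i\ge0$ of a chain into consecutive blocks $I_0=\{0\},I_1,I_2,\dots$ with $|I_k|=2^{kD}$. Let $I_k'$ be the mirror image of $I_k$ under $i\mapsto-1-i$. For $k\ge1$, let $j_k$ be the last site of $I_{k-1}$. Note that $j_k\ge2^{(k-1)D}$ for $k\ge2$.

The ten basis states of a spin are a blank $\circ$, data symbols $\mathsf l_b$ and $\mathsf r_b$, heads $\triangleright$ and $\triangleleft_b$, a stopped head $\blacksquare$, and a flag $\bullet$, where $b\in\{0,1\}$. The *initial configuration* has $\triangleright$ at site $0$ and blanks elsewhere. We use six rules, in which $b,c\in\{0,1\}$ and $i$ denotes the middle site:

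| Rule | Transition | Where it applies |
|---|---|---|
| R1 | $\triangleright\,\mathsf r_b\to\mathsf l_b\,\triangleright$ | everywhere |
| R2 | $\mathsf l_b\,\triangleleft_c\to\triangleleft_c\,\mathsf r_b$ | everywhere |
| R3 | $\triangleright\circ\circ\to\mathsf l_c\triangleleft_c\circ$ | $i\ge1$ |
| R4 | $\circ\circ\triangleleft_c\to\circ\triangleright\mathsf r_c$ | everywhere |
| R5 | $\triangleright\circ\circ\to\blacksquare\bullet\circ$ | $i=j_k+1$ for some $k\ge1$ |
| R6 | $\bullet\circ\circ\to\bullet\bullet\circ$ | $i-1$ and $i$ in the same block $I_k$ |

A configuration is *legal* if the rules produce it from the initial one. Its *reach* is its rightmost non-blank site.

Under R1–R4, the head travels back and forth. In each round, it writes a new bit at the right end and copies that bit to the left end. A legal unflagged configuration of reach $j\ge1$ is thus specified by bits $c_1,\dots,c_j$ and one of $4j+1$ stages of the round. There are $2j$ stages with $\triangleleft_{c_j}$ on the interval $[1-j,j]$, and $2j+1$ stages with $\triangleright$ on $[-j,j]$.

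At the end of round $j_k$, rule R5 may stop the head, and R6 then spreads the flag through $I_k$. A legal flagged configuration of reach $i\in I_k$ reads

$$
\mathsf l_{c_j}\cdots\mathsf l_{c_1}\,\big|\,\mathsf l_{c_1}\cdots\mathsf l_{c_j}\,\blacksquare\,\bullet\cdots\bullet\qquad(j=j_k),
$$

where the bar lies between sites $-1$ and $0$. Let $|\xi_i\rangle$ be the normalised uniform superposition of these $2^{j_k}$ configurations. It contains $j_k$ Bell pairs across the bar.

Choose numbers $a_k>0$ with $\sum_{k\ge1}a_k^2\le1$. Set

$$
\theta_k=2^{-kD}a_k,\qquad\omega_0=1,\qquad\omega_i=\frac{\theta_k}{\sqrt{4i+2}}\quad(i\in I_k,\ k\ge1).
$$

The spins are added in the order $0,-1,I_1',I_1,I_2',I_2,\dots$, going outwards within each block. The occupied sites therefore always form an interval $[-u,v]$ with $u\ge v\ge0$. For $i\in I_k$ with $1\le i\le v$, let

$$
\beta_i=\begin{cases}(i-j_k)\theta_k,&\text{if $i=v$ or $i$ is the last site of $I_k$},\\ \omega_i,&\text{otherwise}.\end{cases}
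$$

We want the unnormalised ground state to be

$$
|\chi_v\rangle=\sum_{j=0}^v\omega_j2^{-j/2}\sum_{\substack{z\text{ legal, unflagged}\\ \text{of reach }j}}|z\rangle+\sum_{i=1}^v\beta_i|\xi_i\rangle .\tag{18}
$$

In (18), each rule multiplies the amplitude by a factor $\kappa$ that depends only on the rule and its position. The factor is $1$ for R1, R2 and R4. It is $\omega_i/(\sqrt2\,\omega_{i-1})$ for R3, $\beta_i/\omega_{i-1}$ for R5, and $\beta_i/\beta_{i-1}$ for R6.

Call a pattern on three consecutive sites *forbidden* if it occurs at that position in no legal configuration. Reading unoccupied sites as blank, we define the Hamiltonian as the sum of

- the projectors onto all forbidden patterns, and
- the projectors onto $\kappa|x\rangle-|y\rangle$, for all instances $x\to y$ of the rules that alter only occupied sites.

Adding a spin changes only terms within distance two of it. This includes the change of $\beta_v$ when site $v+1$ is added.

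### The ground state

We show that (18) is the unique zero-energy state. Consider a configuration without forbidden patterns.

In legal configurations, site $0$ is never blank. A blank precedes a non-blank only at a negative site, and follows a non-blank only at a positive site. These are local conditions, so the non-blank sites of our configuration form an interval containing $0$. Inspecting the adjacent pairs that occur in legal configurations shows that the word on this interval is

$$
\mathsf l\cdots\mathsf l\;\mathsf h\;\mathsf r\cdots\mathsf r\qquad\text{or}\qquad\mathsf l\cdots\mathsf l\;\blacksquare\bullet\cdots\bullet .
$$

Here $\mathsf h$ is $\triangleright$ or $\triangleleft_c$, the data strings may be empty, and the second form has at least one flag.

Unless the configuration is the initial one, it contains exactly one right-hand side of a rule, at a position where that rule applies:

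- For $\triangleright$, it is that of R1 if the head is preceded by data. Otherwise it is that of R4, because an isolated $\triangleright$ is the initial configuration.
- For $\triangleleft_c$, it is that of R2 if the head is followed by data. Otherwise it is that of R3, because $\mathsf l_c\triangleleft_c\circ$ with $i\ge1$ is the only allowed pattern ending in $\triangleleft_c\circ$.
- For $\blacksquare$, it is that of R5 or R6, because these patterns are allowed only where the rules apply.

Undoing this rule alters only non-blank sites, so the corresponding projector is present in the Hamiltonian. Each undoing either shortens the interval or moves the head in a direction fixed by its symbol, and that symbol changes only when the interval shortens. Repeated undoing therefore ends at the initial configuration or at a configuration with a forbidden pattern.

A zero-energy state vanishes on configurations with forbidden patterns, and its amplitudes have the ratio $\kappa$ across every rule. An illegal configuration cannot be traced back to the initial one, so its amplitude is zero. The amplitude of a legal configuration is fixed by that of the initial one. Hence there is at most one zero-energy state.

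Conversely, the unique predecessor of a legal configuration is legal, so no rule links a legal configuration to an illegal one. As $u\ge v$, all legal configurations of reach at most $v$ fit into $[-u,v]$. Thus (18) is annihilated by every term. Its norm satisfies

$$
1\le\||\chi_v\rangle\|^2\le1+\sum_{i\ge1}(4i+2)\omega_i^2+\sum_ka_k^2\le3.\tag{19}
$$

### Boundary effect and entanglement of the chain

Adding site $0$ or a negative site only appends a spin in a product state, so $\mu_n=0$ for these additions.

Suppose we add $i\in I_k$ with $k\ge1$. If $i$ is the first site of its block, let $U$ be the identity. Otherwise, let $U$ exchange $\bullet\,\circ$ and $\bullet\,\bullet$ on sites $i-1$ and $i$. This maps $|\xi_{i-1}\rangle$ to $|\xi_i\rangle$ and fixes all other components of $|\chi_{i-1}\rangle$.

The difference $|\chi_i\rangle-U|\chi_{i-1}\rangle$ consists of at most three orthogonal parts. These are $\theta_k|\xi_i\rangle$, the unflagged configurations of reach $i$, and, if $i$ is not the first site of its block, $\omega_{i-1}|\xi_{i-1}\rangle$. Each has norm at most $\theta_k$. Moreover, $\|(U-I)|\chi_{i-1}\rangle\|\le\sqrt2\,a_k$. Normalising two vectors of norm at least one does not increase their distance, so

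$$
\mu_n(1)\le3a_k,\qquad\mu_n(r)\le2\theta_k\quad(r\ge2).\tag{20}
$$

In addition, $\mu_n(r)=0$ once the ball contains the occupied parts of all blocks and mirror blocks up to level $k$, because every other spin of the chain is blank.

To bound the entanglement, suppose the blocks up to level $J$ are complete. On the right half of the chain, measure which of these blocks, if any, has a flag on its last site. By (19), block $k$ is found with probability at least $a_k^2/3$, and this outcome leaves $j_k$ Bell pairs. Concavity of the entropy of the left half gives

$$
S_{\mathrm{chain}}\ge\frac{\log2}{3}\sum_{k=2}^J2^{(k-1)D}a_k^2.\tag{21}
$$

### Arbitrary dimension

Write a site as $(x_1,y)$ with $y\in\mathbb Z^{D-1}$. For each $y$ with non-negative coordinates, we use an independent chain. It has a block $I_k$ for every $k$ such that $2^k$ divides all coordinates of $y$. This block occupies the cube

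$$
[2^k,2^{k+1})\times\left(y+[0,2^k)^{D-1}\right),
$$

and $I_k'$ occupies its mirror image under $x_1\mapsto1-x_1$. All these cubes are disjoint. For $D=1$, there is just one chain.

Within a cube, we traverse the slices of constant $x_1$ alternately forwards and backwards along a fixed snake path that starts at $y$. For $k\ge1$ the number of slices is even, so the path enters at $(2^k,y)$ and leaves at $(2^{k+1}-1,y)$. Consecutive sites of a chain are therefore lattice neighbours. The blocks and mirror blocks of a chain up to level $k$ have diameter less than $R_k=(D+3)2^k$.

We grow the system in stages $J=0,1,2,\dots$. In stage $J$, we go through $y\in[0,2^J)^{D-1}$ in lexicographic order and add the missing sites of chain $y$ up to level $J$, in the order prescribed above. Every new spin after the first is adjacent to an earlier one. After stage $J$, the system is the union of the box

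$$
A_J=[1,2^{J+1})\times[0,2^J)^{D-1}
$$

and its mirror image.

The ground state is a product over the chains, and $2^{(J-k)(D-1)}$ of them have a block of level $k\le J$. Since $|\partial A_J|\le C2^{J(D-1)}$, (21) gives

$$
\frac{S(A_J)}{|\partial A_J|}\ge\frac1C\sum_{k=2}^J2^ka_k^2.\tag{22}
$$

By (20) and the remark after it, $\mu(r)\le m(r)$ for all $r$ provided that

$$
3a_k\le m(1),\qquad2\theta_k\le m(R_k)\qquad(k\ge1).\tag{23}
$$

It remains to choose the amplitudes. Take

$$
a_k=\delta\min\left\{2^{kD}m(R_k),\,2^{-k/2}\right\},\qquad\delta=\min\{1/2,\,m(1)/3\}.
$$

Then $\sum_ka_k^2\le1$, and (23) holds. As $m$ is non-increasing,

$$
\sum_{R_k\le r<R_{k+1}}r^{2D}m(r)^2\le C\,2^{k(2D+1)}m(R_k)^2 .
$$

The assumption on $m$ therefore implies

$$
\sum_k2^ka_k^2=\delta^2\sum_k\min\left\{2^{k(2D+1)}m(R_k)^2,\,1\right\}=\infty,
$$

and (22) diverges with $J$.

For $m(r)=\mu_0r^{-\alpha}$ with $D<\alpha\le D+1/2$, take instead $a_k=\delta\,2^{k(D-\alpha)}$. For sufficiently small $\delta$, both $\sum_ka_k^2\le1$ and (23) hold. The right-hand side of (22) is then of order $2^{J(2D+1-2\alpha)}$ for $\alpha<D+1/2$, and of order $J$ for $\alpha=D+1/2$. This matches (13) with $L=2^{J+1}$ and completes the proof of Theorem 3.

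In one dimension, the spins can also be added strictly from left to right, as in the entropy bound of [12]. To do so, concatenate independent chains truncated at levels $J=1,2,\dots$. While only negative sites of a chain are occupied, read its site $0$ as $\triangleright$. The forbidden patterns then force all these spins to be blank. Once site $0$ is added, the analysis above applies unchanged. The exponent $3/2$ is thus optimal for this order as well.

## 7. Conclusion

We have characterised the decay of the boundary effect that enforces the area law. For a positive non-increasing function $m$, all spin systems on $\mathbb Z^D$ with $\mu(r)\le m(r)$ obey the area law if and only if $\sum_rr^{2D}m(r)^2$ converges. For power laws, the critical exponent is $D+1/2$. The largest possible violation is a logarithmic factor at this exponent, and a factor $L^{2D+1-2\alpha}$ for $D<\alpha<D+1/2$. The square in the criterion appears because the entanglement produced by a local step is governed by the entanglement already present nearby.

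The criterion concerns the class of systems with a given decay profile, so an individual system with $W=\infty$ may still obey the area law. Our counterexamples are not translation invariant, and we do not know whether translation invariance lowers the threshold. We also leave open whether the exponent $D-1/2$ in Theorem 2 is optimal. Finally, the results do not settle the area law from a global gap alone in three or more dimensions, since a gap at one system size does not control the boundary effect.

## References

[1] Eisert J, Cramer M and Plenio M B 2010 *Rev. Mod. Phys.* **82** 277

[2] Irani S 2010 *J. Math. Phys.* **51** 022101

[3] Gottesman D and Hastings M B 2010 *New J. Phys.* **12** 025002

[4] Zhang Z, Ahmadain A and Klich I 2017 *Proc. Natl. Acad. Sci. USA* **114** 5142

[5] Hastings M B 2007 *J. Stat. Mech.* P08024

[6] Anshu A, Arad I and Gosset D 2022 An area law for 2D frustration-free spin systems, *Proc. 54th ACM Symposium on Theory of Computing*

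[7] OpenAI 2026 A two-dimensional area law from a global spectral gap, preprint, github.com/openai/math

[8] Van Acoleyen K, Mariën M and Verstraete F 2013 *Phys. Rev. Lett.* **111** 170501

[9] Mariën M, Audenaert K M R, Van Acoleyen K and Verstraete F 2016 *Commun. Math. Phys.* **346** 35

[10] Cho J 2014 *Phys. Rev. Lett.* **113** 197204

[11] Michalakis S and Zwolak J P 2013 *Commun. Math. Phys.* **322** 277

[12] Cho J 2015 Correlations in quantum spin systems from the boundary effect, *New J. Phys.* **17** 053021 (arXiv:1308.6030)

[13] Ryu J and Cho J 2024 Boundary effect and correlations in fermionic Gaussian states, arXiv:2404.09428

[14] Alicki R and Fannes M 2004 *J. Phys. A* **37** L55

[15] Winter A 2016 *Commun. Math. Phys.* **347** 291

[16] Tan M S and Tan E Y-Z 2026 Fully quantum fidelity-based entropic continuity bounds, arXiv:2610.25299

[17] Dupuis F and Fawzi O 2019 *IEEE Trans. Inf. Theory* **65** 7596

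[18] Kitaev A Yu, Shen A H and Vyalyi M N 2002 *Classical and Quantum Computation* (Providence: American Mathematical Society)

[19] Aharonov D, Gottesman D, Irani S and Kempe J 2009 *Commun. Math. Phys.* **287** 41
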